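# Elliptic equations with almost-real coefficients in the plane, without layer potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barton's theorem on the Dirichlet, Neumann and regularity problems in planar Lipschitz domains, for coefficients that depend on one coordinate and are close to real. The proof rests on an explicit extension of boundary data and on integration by parts. It includes the case of real coefficients.

## 1. Introduction

Let $A$ be a measurable complex $2\times2$ matrix function on $\mathbb R^2$. Assume that, for some $\Lambda>\lambda>0$ and all $\xi\in\mathbb C^2$,
$$\operatorname{Re}\bar\xi\cdot A\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\qquad A(x,t)=A(x).\tag{1.1}$$
In a Lipschitz domain $V$ we seek solutions of $\operatorname{div}A\nabla u=0$ satisfying one of
$$\begin{aligned}
(D)_q&:& u&=f\ \text{ on }\partial V,& \|Nu\|_q&\le C\|f\|_q,\\
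(R)_p&:& \partial_\tau u&=g\ \text{ on }\partial V,& \|N(\nabla u)\|_p&\le C\|g\|_p,\\
(N)_p&:& \nu\cdot A\nabla u&=g\ \text{ on }\partial V,& \|N(\nabla u)\|_p&\le C\|g\|_p.
\end{aligned}$$
Here $f\in L^q$ and $g\in L^p$, and $g$ has mean zero if $\partial V$ is compact. For $p=1$ we take $g\in H^1$ and use its $H^1$ norm.

A problem *holds* if a solution exists for all such data and is unique. For $(D)_q$, uniqueness is among solutions with $Nu\in L^q$. For the other two problems it is up to a constant, among solutions with $N(\nabla u)\in L^p$.

If $V$ is the exterior of a closed curve, we also require $u$ to be bounded near infinity. The example $\log|X|$ shows that some such condition is necessary. The uniqueness theorem of [Ba1] asks for a limit at infinity, and the regularity and Neumann solutions constructed below have one.

For real coefficients, the Dirichlet problem was solved in [KKPT], and the other two problems in [KR] and [Ru].

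**Theorem 1.1.** *If $A$ is real and satisfies (1.1), and $V$ is a bounded or special Lipschitz domain, then $(D)_{p'}$, $(R)_p$ and $(N)_p$ hold for some $p>1$.*

Our purpose is to prove the main theorem of Barton's thesis [Ba1], later published in [Ba2].

**Theorem 1.2.** *Let $A$ and $A_0$ satisfy (1.1), with $A_0$ real. Let $V$ be a good Lipschitz domain with constant $k$. There are $\epsilon>0$ and $p_0>1$, depending only on $\lambda,\Lambda,k$, with the following property. If $\|A-A_0\|_\infty<\epsilon$, then $(D)_{p'}$, $(R)_p$ and $(N)_p$ hold in $V$ for $1<p\le p_0$, and so do $(R)_1$ and $(N)_1$. The constants depend only on $\lambda,\Lambda,k$ and $p$.*

Barton constructs a fundamental solution and bounds its layer potentials by a matrix $T(b)$ theorem and David's build-up scheme. She inverts them using Theorem 1.1, and then removes a smoothness assumption on $A$. We use none of these steps, and we do not assume Theorem 1.1. The alternative methods of [HKMP] and [PPU] concern higher-dimensional half-spaces transverse to the $t$-direction, and rely on the solution of the Kato problem.

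**Outline of the proof of Theorem 1.2.** Let $\tilde u$ be the conjugate of $u$. In any domain, $Nu$ is bounded by the Hardy–Littlewood maximal functions of the boundary values of $u$ and $\tilde u$ (Lemma 3.4). So the task is to bound $\tilde u$ by $u$ on the boundary.

The pair $(u,\tilde u)$ solves a first-order system. In Section 4 we extend arbitrary boundary data, by a formula, to a function that solves the adjoint system up to a Carleson error. We then integrate by parts against such extensions:

- The multiplier $\bar u$ gives square-function estimates (Section 5).
- The multiplier $1/u$ gives the real case (Section 6).
- Extending a primitive of $A-A_0$ gives a bilinear estimate, from which the complex case follows by absorption (Section 7).

This is done in bounded domains, for one exponent. Sections 8 and 9 reach the other domains and exponents by standard arguments. ∎

Several ideas are borrowed. The extension is modelled on Dyn'kin's pseudoanalytic extension [Dy]; see also [Se]. Its ingredient $z'$ is essentially the test matrix of [KR] and [Ba1], and we mollify it as in [Ba1]. The bilinear estimate is a variant of those of Dahlberg [Da] and Hofmann [Ho]. Integration by parts with Carleson errors follows [KP], and the multiplier $1/u$ is Moser's. Duality through conjugates appears in [Ve], [KR] and [HKMP]. The localization in Section 8 follows [DK] and [Ba1].

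## 2. Definitions

Given a point $X_0$, a unit vector $\mathbf e=(e_1,e_2)$ and a Lipschitz function $\phi$, put $\mathbf e^\perp=(e_2,-e_1)$ and
$$\psi(y,s)=X_0+y\mathbf e^\perp+(\phi(y)+s)\mathbf e,\qquad \psi(y)=\psi(y,0).$$
This map preserves area and orientation. The set $\psi(\mathbb R\times(0,\infty))$ is a *special Lipschitz domain*, with constant $k$ if $\|\phi'\|_\infty\le k$.

Let $d=\operatorname{diam}\partial V$ and $\delta=\operatorname{dist}(\cdot,\partial V)$. We call $V$ a *good Lipschitz domain* with constant $k\geq 1$ in either of two cases:

- $V$ is special with constant $k$.
- $\partial V$ is compact and connected, and in each ball $B(Y,d/k)$ with $Y\in\partial V$ the domain coincides with a special domain with constant $k$.

These are the good Lipschitz domains of [Ba1]. They are special, bounded or exterior.

There is an $r_0\approx d$ such that, about any boundary point $\psi(0)$, the *boxes*
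$$Q_r=\psi\big((-r,r)\times(0,r)\big),\qquad r\le 4r_0,$$
lie in $V$ and satisfy $s\approx\delta$. Each box is a bounded good Lipschitz domain whose constant depends only on $k$.

For $Y\in\partial V$ let $\Delta(Y,r)=B(Y,r)\cap\partial V$ and $\gamma(Y)=\{X\in V:|X-Y|<(1+a)\delta(X)\}$. The aperture $a=a(k)$ is fixed and large. Define
$$NF(Y)=\operatorname*{ess\,sup}_{\gamma(Y)}|F|,\qquad \mathcal AF(Y)^2=\int_{\gamma(Y)}\frac{|F|^2}{\delta^2},\qquad \mathcal CF(Y)^2=\sup_{r>0}\frac1r\int_{V\cap B(Y,r)}\frac{|F|^2}{\delta}.$$
We write $N_r$ for $N$ with the cone cut down to $\gamma(Y)\cap B(Y,r)$, and $M$ for the maximal operator on $\partial V$. A measure $\mu$ is *Carleson* if $\mu(B(Y,r))\lesssim r$ for all $Y\in\partial V$ and $r>0$.

An *atom* is a function of mean zero, supported in an arc of length $r$ and bounded by $1/r$. The space $H^1$ consists of the sums $\sum\lambda_jg_j$ of atoms with $\sum|\lambda_j|<\infty$.

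Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, let $\nu$ be the outer normal, and let $\tau=J\nu$. We abbreviate $\partial_\tau f$ to $f'$. Boundary values of $u$ are nontangential limits almost everywhere. The Neumann condition means that $\int_VA\nabla u\cdot\nabla\eta=\int_{\partial V}g\eta$ for all $\eta\in C_0^\infty(\mathbb R^2)$. *Lipschitz data* are compactly supported Lipschitz functions on $\partial V$.

Implicit constants depend only on $\lambda,\Lambda,k$ and the exponents. The hypotheses are invariant under dilation, so for bounded $V$ we may take $d=1$.

## 3. Useful theorems

### 3.1. Real-variable estimates

We use the following classical facts, for $1<p<\infty$. They pass from the half-plane to Lipschitz domains through the maps $\psi$.

**Lemma 3.1.**

(a) *Changing the aperture changes $\|NF\|_1$, $\|NF\|_p$ and $\|\mathcal AF\|_p$ by bounded factors* [St], [CMS].

(b) *If $\mu$ is Carleson, then $\int|F|^2\,d\mu\lesssim\|NF\|_2^2$* [St].

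(c) $\int|FH|\,\delta^{-1}\lesssim\|\mathcal AF\|_p\|\mathcal CH\|_{p'}$ [CMS].

(d) $\|\mathcal A(FH)\|_p\lesssim\|\mathcal CF\|_\infty\|NH\|_p$ [CV].

(e) *If $\varphi\in C_0^\infty(\mathbb R)$ has mean zero and $F(y,s)=\varphi_s*h(y)$, then $\|\mathcal AF\|_p\lesssim_\varphi\|h\|_p$ and $\|\mathcal CF\|_\infty\lesssim_\varphi\|h\|_\infty$* [St].

(f) *If $h$ is Lipschitz on $\mathbb R$ and $K\ge1$, let*
$$\beta(y,s)=s^{-1}\inf_{L\text{ affine}}\ \sup_{[y-Ks,\,y+Ks]}|h-L|.$$
*Then $\|\mathcal C\beta\|_\infty\lesssim_K\|h'\|_\infty$* [Do], [Jo].

We also need, for $1\le p<\infty$, $Y\in\partial V$ and $R\le d$,
$$|F(X)|\lesssim\min(\delta(X),d)^{-1/p}\|NF\|_p,\qquad \|F\|_{L^2(V\cap B(Y,R))}\lesssim R^{1/p'}\|NF\|_p.\tag{3.1}$$
Indeed, if $|F(X)|>\kappa$, then $NF>\kappa$ on a part of $B(X,2\delta(X))$ of length $\gtrsim\min(\delta(X),d)$. This gives the first bound. By the Vitali lemma it also gives $|\{|F|>\kappa,\ \delta\le d\}|\lesssim\sigma\{NF>\kappa\}^2$. Hence $\|F\|_{L^{2p}(\{\delta\le d\})}\lesssim\|NF\|_p$, and Hölder's inequality gives the second bound.

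### 3.2. Conjugates to solutions

The *conjugate* of a solution $u$ is defined locally by $\nabla\tilde u=JA\nabla u$. It is a solution for $\tilde A=A^T/\det A$, which satisfies (1.1) with new constants, and its own conjugate is $-u$. Moreover $\|\tilde A-\tilde A_0\|_\infty\lesssim\|A-A_0\|_\infty$.

The column vector $w=(u,\tilde u)^T$ satisfies
$$w_x=S(x)w_t,\qquad S=\frac1{a_{11}}\begin{pmatrix}-a_{12}&1\\-\det A&-a_{21}\end{pmatrix},\qquad |w_t|\approx|\nabla u|.\tag{3.2}$$

We have $A\nabla u\cdot\nabla\eta\,dX=d\eta\wedge d\tilde u$. Suppose $u\in W^{1,2}_{loc}(\overline V)$ has a single-valued conjugate, and $\eta\in W^{1,2}(V)$ has bounded support and Lipschitz trace. Then Stokes' theorem gives
$$\int_VA\nabla u\cdot\nabla\eta=-\int_{\partial V}\tilde u\,\eta'.\tag{3.3}$$
Thus the Neumann data of $u$ are the regularity data of $\tilde u$.

A function in $W^{1,2}_{loc}(\overline V)$ has *finite energy* if its gradient is in $L^2(V)$. By logarithmic cutoffs, $C_0^\infty(V)$ is dense, in energy, among such functions with zero trace. So these are admissible test functions for finite-energy solutions. In particular, a finite-energy solution is determined by its trace. In an exterior domain it has no flux at infinity, so its conjugate is always single-valued.

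For Lipschitz data $f$ and $g$, let $u_f$ and $v_g$ be the Lax–Milgram solutions for $A$ and $A^T$ respectively. If $\partial V$ is compact and $p>1$, the embedding $W^{1,p}(\partial V)\subset W^{1/2,2}(\partial V)$ gives
$$\|\nabla u_f\|_{L^2(V)}\lesssim d^{1/p'}\|f'\|_p.\tag{3.4}$$
Define
$$\mathcal B_A(f,g)=\int_VA\nabla u_f\cdot\nabla v_g=-\int_{\partial V}\tilde u_f\,g'=-\int_{\partial V}\tilde v_g\,f'.\tag{3.5}$$
In the first integral, either $u_f$ or $v_g$ may be replaced by any finite-energy function with the same trace.

### 3.3. Regularity

**Lemma 3.2.** *If $u$ is a solution in a ball $2B$ of radius $2r$, then*
$$\sup_B\big(|u|+r|\nabla u|\big)\lesssim r^{-2}\int_{2B}|u|,\qquad \sup_B|\nabla u|\lesssim r^{-2}\int_{2B}|\nabla u|.$$
*For Lipschitz data $f$, the solution $u_f$ is continuous on $\overline V$.*

*Proof.* The bound on $|u|$ and the continuity are Morrey's theorem for elliptic systems in the plane [Mo]. By difference quotients, $u_t$ and $\tilde u_t$ are solutions. Apply the bound to them, and use (3.2) and Caccioppoli's inequality. ∎

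**Lemma 3.3.** *There is an $\alpha>0$ such that the following hold for $Y\in\partial V$ and $r\le R\le d$.*

(a) *If $u\in W^{1,2}(V\cap B(Y,R))$ is a solution vanishing on $\Delta(Y,R)$, then*
$$\|\nabla u\|_{L^2(V\cap B(Y,r))}\lesssim(r/R)^\alpha\|\nabla u\|_{L^2(V\cap B(Y,R))}.$$

(b) *If $u$ is a finite-energy solution in $V$ vanishing on $\partial V\setminus\Delta(Y,r)$, then*
$$\|\nabla u\|_{L^2(V\setminus B(Y,R))}\lesssim(r/R)^\alpha\|\nabla u\|_{L^2(V)}.$$

(c) *If $u$ is a finite-energy solution outside any ball $B(X_0,\rho)$, then for $|X-X_0|\ge4\rho$,*
$$|\nabla u(X)|\lesssim\rho^\alpha|X-X_0|^{-1-\alpha}\|\nabla u\|_{L^2(B(X_0,2\rho)\setminus B(X_0,\rho))}.$$

*Proof.* This is Widman's hole-filling argument [Wi]. Test with $\eta^2\bar u$, where $\eta$ passes between $0$ and $1$ across a dyadic annulus. In (c), first subtract the mean of $u$ on the annulus. In (a) and (b), the extension of $u$ by zero vanishes on a fixed proportion of the annulus.

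In each case Poincaré's inequality applies. So the energy inside the annulus in (a), or beyond it in (b) and (c), is at most $C$ times the energy on it. Iteration gives geometric decay, and Lemma 3.2 makes the bound pointwise in (c). ∎

### 3.4. Bounding a solution by its Cauchy data

**Lemma 3.4.** *Let $u$ be a finite-energy solution in $V$. Then*
$$Nu\lesssim M(|u|+|\tilde u|)\quad\text{on }\partial V.$$
*If $V$ is bounded and the traces of $u$ and $\tilde u$ are absolutely continuous, then also*
$$N(\nabla u)\lesssim M(|u'|+|\tilde u'|).$$

*Proof.* Let $X\in\gamma(Y)$, and suppose first that $r=\delta(X)\le10d$. Take $\chi\in C_0^\infty(B(X,r/2))$ with $|\chi|\le r^{-2}$. Outside $V$ there is a ball of radius $\approx r$, at distance $\approx r$ from both $X$ and $\partial V$. Choose a smooth $\chi^*$ supported in this ball, with $\int\chi^*=\int\chi$ and $|\chi^*|\lesssim r^{-2}$.

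By the Poincaré inequality and the Lax–Milgram lemma, there is a function $\Gamma$ with
$$-\operatorname{div}A^T\nabla\Gamma=\chi-\chi^*\ \text{ in }\mathbb R^2,\qquad\|\nabla\Gamma\|_{L^2}\lesssim1.$$
Lemmas 3.2 and 3.3(c) show that, near $\partial V$ and near infinity,
$$|\nabla\Gamma(X')|\lesssim r^\alpha(r+|X'-X|)^{-1-\alpha}.\tag{3.6}$$
Normalize $\Gamma$ to vanish at infinity. Near $\partial V$ it has local conjugates $\tilde\Gamma$, which also obey (3.6).

Integrate $\int_VA\nabla u\cdot\nabla\Gamma$ by parts in each of the two possible ways. This gives
$$\int_V\chi u=-\int_{\partial V}\big(u\,\tilde\Gamma'+\tilde u\,\Gamma'\big).\tag{3.7}$$
If $V$ is unbounded, insert a cutoff at radius $R$. The errors are $O(R^{-\alpha}\log R)$, because averages of a finite-energy function and of its trace grow at most logarithmically.

By (3.6), the right side of (3.7) is $\lesssim M(|u|+|\tilde u|)(Y)$. Taking the supremum over $\chi$ and using Lemma 3.2 bounds $|u(X)|$.

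Points with $\delta>10d$ occur only in exterior domains. By Lemmas 3.3(c) and 3.2, $|u|$ is bounded there by a multiple of its supremum on $\{d/2\le\delta\le10d\}$. That supremum has just been bounded by the mean of $|u|+|\tilde u|$ on $\partial V$.

For the second claim, note that (3.7) also holds with $\chi_t$ and $\Gamma_t$ in place of $\chi$ and $\Gamma$. The conjugate of $\Gamma_t$ is $\tilde\Gamma_t=(A^T\nabla\Gamma)_1$, which is single-valued. Hence
$$\int_V\chi u_t=-\int_{\partial V}\big(\tilde\Gamma_t\,u'+\Gamma_t\,\tilde u'\big).$$
By (3.6) this is $\lesssim M(|u'|+|\tilde u'|)(Y)$. The same argument applies to $\tilde u_t$. Now use (3.2) and Lemma 3.2. ∎

**Corollary 3.5.** *Let $1<p<\infty$, and let $f,g$ denote Lipschitz data.*

(a) *If $f$ is fixed and $|\mathcal B_A(f,g)|\le L\|g'\|_p$ for all $g$, then $\|Nu_f\|_{p'}\lesssim\|f\|_{p'}+L$.*

(b) *If $V$ is bounded, $g$ is fixed and $|\mathcal B_A(f,g)|\le L\|f\|_{p'}$ for all $f$, then $\|N(\nabla v_g)\|_p\lesssim\|g'\|_p+L$.*

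*Proof.* Use (3.5) and duality. In (a) we get $\|\tilde u_f\|_{p'}\le L$ for a suitable choice of the additive constant. In (b) we get $\|\tilde v_g'\|_p\le L$. Apply Lemma 3.4. ∎

## 4. Extending boundary data

For a row vector $G=(G_1,G_2)$ put $DG=G_x-G_tS$. By (3.2),
$$dG\wedge dw:=dG_1\wedge du+dG_2\wedge d\tilde u=(DG)\,w_t\,dX.\tag{4.1}$$
The rows of the matrix
$$Z(x,t)=tI+\int_0^xS$$
satisfy $DZ=0$. This matrix plays the role of the complex coordinate.

A direct computation gives $\operatorname{Re}\overline{w_t}\cdot JSw_t=\operatorname{Re}\overline{\nabla u}\cdot A\nabla u$. Hence $S$, and every average $S_*$ of $S$, satisfies
$$\operatorname{Re}\bar\xi\cdot JS_*\xi\ge c|\xi|^2.\tag{4.2}$$
Let $v_1,v_2$ be real and $\eta=(v_2I+v_1S_*)\xi$. Since $\operatorname{Re}\bar\xi\cdot J\xi=0$, (4.2) gives $|v_1||\xi|\lesssim|\eta|$, and then $|v_2||\xi|\lesssim|\eta|$. Therefore
$$|(v_2I+v_1S_*)^{-1}|\lesssim|(v_1,v_2)|^{-1}.\tag{4.3}$$
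Every increment of $Z$ has this form, so $|(Z(X)-Z(X'))^{-1}|\lesssim|X-X'|^{-1}$.

Work in a special domain, in the coordinates $(y,s)$, and let $z(y)=Z(\psi(y))$. Choose an even, nonnegative $\rho\in C_0^\infty(-1,1)$ with integral $1$, and let $P_sh=\rho_s*h$. Take $\rho$ sufficiently close to $\frac12\mathbf 1_{(-1,1)}$ in $L^1$. Then
$$b=P_sz'$$
is close to $(z(y+s)-z(y-s))/2s$, and so $|b^{-1}|\lesssim1$.

For a Lipschitz row vector $g$ on $\mathbb R$, define
$$\mathcal Eg=P_sg+\kappa\,(Z-P_sz),\qquad \kappa=(P_sg')\,b^{-1}.\tag{4.4}$$
Let $\beta$ be the function of Lemma 3.1(f) for $h=(\psi,z)$, with $K$ to be fixed in Lemma 4.2. Put
$$\Theta_g=|\partial_sP_sg|+s|\nabla_{y,s}P_sg'|.$$
Because $\rho$ is even, $\Theta_g$ is bounded by a sum of terms $|\varphi_s*g'|$ with $\int\varphi=0$. It vanishes when $g$ is affine, and therefore $\Theta_z\lesssim\beta$.

**Lemma 4.1.** *The function $\mathcal Eg$ has trace $g$ and satisfies*
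$$|\nabla\mathcal Eg|\lesssim\|g'\|_\infty,\qquad |D\mathcal Eg|\lesssim\Theta_g+\beta|P_sg'|.$$

*Proof.* We have $|Z-P_sz|\lesssim s$, which gives the trace. Since $P_sg'=\kappa b$, the terms $P_sg'\,dy$ and $\kappa b\,dy$ cancel when we differentiate (4.4). What remains is
$$d\,\mathcal Eg=\kappa\,dZ+(\partial_sP_sg-\kappa\,\partial_sP_sz)\,ds+(d\kappa)(Z-P_sz).$$
The first term is bounded by $C\|g'\|_\infty$ and contributes nothing to $D\mathcal Eg$. The other two are $O(\Theta_g+|P_sg'|\Theta_z)$. ∎

The next extension will serve as an approximate Green's function.

**Lemma 4.2.** *Let $G=\mathcal E(-y,0)$. Then $|\nabla G|\lesssim1$, $|G_2|\lesssim s$ and $|DG|\lesssim\beta$. If $A$ is real, then $G$ is real and*
$$G_2\ge(c-C\beta)\,s.$$

*Proof.* Only the lower bound needs proof. By (4.4), $G_2=-[b^{-1}(Z-P_sz)]_{12}$.

Fix $(y,s)$, and let $x_0=\psi_1(y)$ be the first coordinate of $\psi(y)$. Let $\mathbf v=(\psi(y+s)-\psi(y))/s$. This vector is $\mathbf e^\perp$ plus a bounded multiple of $\mathbf e$, so $v_2e_1-v_1e_2=-1$.

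Let $S_1$ and $S_2$ be the averages of $S$ between $x_0$ and $x_0+sv_1$, and between $x_0$ and $x_0+se_1$. For a degenerate interval take any average. Then
$$b=v_2I+v_1S_1+O(\beta),\qquad (Z-P_sz)/s=e_2I+e_1S_2+O(\beta).$$
We claim that one average $S_*$ serves in both formulas, with errors $O(1/K+K\beta)$.

If $|v_1|\le1/K$, take $S_*=S_2$. Otherwise let $m=e_1/v_1$, so that $|m|\le K$. The function $F(y')=\int_{x_0}^{\psi_1(y')}S$ equals $z-\psi_2I$ up to a constant. So both $F$ and $\psi_1$ are within $C\beta s$ of affine functions for $|y'-y|\le Ks$. It follows that
$$F(y+ms)=mF(y+s)+O(K\beta s),\qquad \psi_1(y+ms)=x_0+se_1+O(K\beta s).$$
The first relation says that $F(y+ms)=se_1S_1+O(K\beta s)$. The second gives $F(y+ms)=se_1S_2+O(K\beta s)$. So we may take $S_*=S_1$, and the claim is proved.

The formula for the inverse of a $2\times2$ matrix gives
$$-\big[(v_2I+v_1S_*)^{-1}(e_2I+e_1S_*)\big]_{12}=\frac{(S_*)_{12}}{\det(v_2I+v_1S_*)}.$$
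The numerator is at least $c$, by (4.2) with $\xi=(0,1)$. The denominator is bounded and real. As a function of $\mathbf v\ne0$ it never vanishes, by (4.3), and it equals $1$ at $(0,1)$. Hence it is positive.

Thus $G_2/s\ge c-C/K-CK\beta$. Now fix $K$ large. ∎

**Lemma 4.3.** *Let $V$ be bounded and $1<p<\infty$. Every Lipschitz row vector $g$ on $\partial V$ has a Lipschitz extension $G$ to $\overline V$ with*
$$\|\nabla G\|_\infty+\|\mathcal C(DG)\|_\infty\lesssim\|g'\|_\infty,\qquad\|\mathcal A(DG)\|_p\lesssim\|g'\|_p.$$

*Proof.* Constants extend to constants, so we may assume $\|g\|_\infty\lesssim\|g'\|_1$. By a partition of unity, we may also assume that $g$ is supported in $|y|<r_0$ in one chart.

Multiply $\mathcal Eg$ by a cutoff in $s$ that equals $1$ for $s<r_0$ and $0$ for $s>2r_0$. The product is supported in $\overline{Q_{3r_0}}$. The cutoff adds to the gradient a term that is $O(\|g\|_\infty)$ and lives where $\delta\approx1$.

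The remaining terms are controlled by Lemma 4.1 and Lemma 3.1(d)–(f), since $N(P_sg')\lesssim Mg'$. ∎

## 5. Square-function estimates

In Sections 5–7, $V$ is bounded and $d=1$.

**Lemma 5.1.** *There is an $\epsilon>0$ such that, if $\|A-A_0\|_\infty<\epsilon$, every solution $u$ in $V$ satisfies*
$$\|\mathcal C(\delta\nabla u)\|_q\lesssim\|Nu\|_q\quad(2<q<\infty),\qquad \|\mathcal A(\delta\nabla u)\|_p\lesssim\|Nu\|_p\quad(1<p<2).$$

*Proof.* Let $u^*(X)=\sup_{B(X,\delta(X)/2)}|u|$, so that $\delta|\nabla u|\lesssim u^*$. We first find a Carleson measure $\mu$ such that
$$\int\theta\,\delta|\nabla u|^2\lesssim\int(u^*)^2\big(\theta\,d\mu+|\nabla\theta|\,dX\big)\tag{5.1}$$
for all Lipschitz $\theta\ge0$ with compact support in $V$.

Suppose that $\theta$ is supported in one box. Let $G$ and $G^0$ be the functions of Lemma 4.2 for $A$ and $A_0$, and let $\beta$ be the sum of the two corresponding functions $\beta$. By (4.4), $|G-G^0|\lesssim\epsilon s$. Write
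$$I=\int\theta s|\nabla u|^2,\qquad T=\int(u^*)^2|\nabla\theta|,\qquad U=\int\theta\beta\,u^*|\nabla u|.$$
By (4.1), $\int\theta\bar u\,dG\wedge dw=O(U)$. We split this integral into three parts and integrate each by parts:
$$\begin{aligned}
\int\theta\bar u\,d(G-G^0)\wedge dw&=O(\epsilon I+T),\\
\operatorname{Re}\int\theta\bar u\,dG^0_1\wedge du&=\tfrac12\int\theta\,dG_1^0\wedge d|u|^2=O(T),\\
\int\theta\bar u\,dG_2^0\wedge d\tilde u&=-\int\theta\,G_2^0\,A\nabla u\cdot\nabla\bar u+O(T).
\end{aligned}$$
The second line uses that $G^0$ is real.

By ellipticity and Lemma 4.2, the real part of $\int\theta G_2^0A\nabla u\cdot\nabla\bar u$ is at least $cI-CU$. Hence $I\lesssim\epsilon I+T+U$. Also $U^2\le I\int\theta(u^*)^2\beta^2/s$. For small $\epsilon$ this gives (5.1) with $d\mu=\beta^2\,dX/s$.

Where $\delta\approx1$, (5.1) is trivial with $d\mu=dX$. A partition of unity gives the general case, with $\mu$ the sum of these finitely many measures.

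Now suppose that $0\le\theta\le1$ is locally Lipschitz and that $|\nabla\theta|\,dX$ is Carleson. Multiply $\theta$ by a cutoff of $\{\delta>h\}$. The gradient of this cutoff is Carleson uniformly in $h$. Letting $h\to0$, we obtain from (5.1) and Lemma 3.1(b)
$$\int\theta\,\delta|\nabla u|^2\lesssim\big\|N(u^*\mathbf 1_{\operatorname{supp}\theta})\big\|_2^2.\tag{5.2}$$
Let $n$ be the nontangential maximal function of $u$ with a sufficiently large aperture, so that $Nu^*\le n$. We make two choices of $\theta$.

First take a cutoff adapted to $B(Y,r)$. Then (5.2) gives $\mathcal C(\delta\nabla u)^2\lesssim M(n^2)$, which proves the first estimate.

Next let $E=\{n\le\kappa\}$ and $\theta=\zeta(\operatorname{dist}(\cdot,E)/\delta)$, where $\zeta=1$ on $[0,1+a]$ and $\zeta=0$ on $[2+a,\infty)$. Then $\theta=1$ on the cones over $E$, and $u^*\le\kappa$ on its support.

We check that $|\nabla\theta|\,dX$ is Carleson. We have $|\nabla\theta|\lesssim1/\delta$. If $\nabla\theta(X)\ne0$, then $\operatorname{dist}(Y,E)\approx\delta(X)$ for all $Y\in\partial V\cap B(X,(1+a/2)\delta(X))$. For a given $Y$, the integral of $\delta^{-2}$ over all such $X$ is bounded. The Carleson bound follows by Fubini's theorem.

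Thus (5.2) gives $\int_E\mathcal A(\delta\nabla u)^2\lesssim\int\min(n,\kappa)^2$, and so
$$\sigma\{\mathcal A(\delta\nabla u)>\kappa\}\lesssim\kappa^{-2}\int_{\partial V}\min(n,\kappa)^2.$$
Integrating against $\kappa^{p-1}d\kappa$ proves the second estimate. ∎

**Lemma 5.2.** *Let $A$ be as in Lemma 5.1. Let $u$ and $v$ be finite-energy solutions for $A$ and $A_0^T$. If $E=E(x)$ is a bounded matrix function and $1<p<2$, then*
$$\Big|\int_VE\nabla u\cdot\nabla v\Big|\lesssim\|E\|_\infty\|Nu\|_{p'}\|N(\nabla v)\|_p.$$

*Proof.* Assume $\|E\|_\infty=1$. By (3.2), the integrand is a sum of two terms $h\,m(x)w_t$. Here $h$ is $v_t$ or $\tilde v_t$, and $m$ is a bounded row vector. In either case $h$ solves a real equation satisfying (1.1), and $|h|\lesssim|\nabla v|$.

Let $F(x,t)=\int_0^xm$, so that $DF=m$. Let $G$ be the extension of $F|_{\partial V}$ given by Lemma 4.3. Then $|F-G|\lesssim\delta$, and by (4.1)
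$$\int h\,m\,w_t=\int h\,d(F-G)\wedge dw+\int h\,(DG)\,w_t.$$
In the first term on the right, move the derivative from $F-G$ to $h$. A cutoff of $\{\delta>\eta\}$ justifies this. It costs $\int_{\delta<2\eta}|h||\nabla u|$, which tends to $0$ with $\eta$.

Therefore, by Lemma 3.1(c) and (d),
$$\Big|\int h\,m\,w_t\Big|\lesssim\int\big(\delta|\nabla h|+|DG||h|\big)|\nabla u|\lesssim\big(\|\mathcal A(\delta\nabla h)\|_p+\|Nh\|_p\big)\|\mathcal C(\delta\nabla u)\|_{p'}.$$
Apply Lemma 5.1 to $h$ and to $u$. ∎

## 6. The real case

We use the standard criterion for real, not necessarily symmetric, coefficients; see [CFMS], [CF] and [KKPT, §1]. For a box $Q_r$ with $r\le r_0$, let $\omega$ be the elliptic measure of $V$ with pole $\psi(0,r)$. Suppose that, uniformly over boxes and compact sets $E\subset\psi([-r,r])$, the ratio $\sigma(E)/r$ tends to $0$ as $\omega(E)\to0$. Then elliptic measure is in $A_\infty(\sigma)$, and
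$$\|Nu_f\|_q\lesssim\|f\|_q\qquad\text{for }q_1\le q<\infty.\tag{6.1}$$
Here $q_1>2$ and the constant depend only on $\lambda,\Lambda,k$, the rate of convergence and, for the constant, $q$.

**Theorem 6.1.** *If $A$ is real, then (6.1) holds with $q_1=q_1(\lambda,\Lambda,k)$. For $q\ge q_1$ and $p=q'$ we also have*
$$|\mathcal B_A(f,g)|\lesssim\|f\|_q\|g'\|_p,\qquad\|N(\nabla v_g)\|_p\lesssim\|g'\|_p.$$

*Proof.* Let $f\ge0$ be Lipschitz and not identically zero, and let $X_0=\psi(0,r)$. Put
$$u=1+u_f/u_f(X_0),\qquad \ell=\log u.$$
Harnack's inequality and Lemma 3.2 give $|\nabla\ell|\lesssim1/s$ in $Q_{2r}$. Since $\ell(X_0)=\log2$, it follows that $0\le\ell\lesssim\log(4r/s)$ there.

Let $\theta\geq 0$ equal $1$ on $Q_r$ and vanish on $V\setminus Q_{2r}$, with $|\nabla\theta|\lesssim1/r$. Let $G$ be as in Lemma 4.2, so that $G=(-y,0)$ on the boundary. Stokes' theorem gives
$$\int\frac\theta u\,dG_1\wedge du=\int_{s=0}\theta\ell\,dy+O(r),\qquad \int\frac\theta u\,dG_2\wedge d\tilde u=\int\theta\,G_2\,A\nabla\ell\cdot\nabla\ell+O(r).$$
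By (4.1), the sum of the left sides is $O(\int\theta\beta|\nabla\ell|)$. Using the lower bound on $G_2$ and $s|\nabla\ell|\lesssim1$, we get
$$\int_{s=0}\theta\ell\,dy+c\int\theta s|\nabla\ell|^2\le Cr+C\int\theta\beta|\nabla\ell|.$$
The last term is at most $c\int\theta s|\nabla\ell|^2+C\int_{Q_{2r}}\beta^2/s$, and $\int_{Q_{2r}}\beta^2/s\lesssim r$. Hence
$$\int_{-r}^r\log\Big(1+\frac{f(\psi(y))}{u_f(X_0)}\Big)\,dy\lesssim r.$$
Let $f$ decrease to $\mathbf 1_E$. We obtain $\sigma(E)\log(1+1/\omega(E))\lesssim r$, and (6.1) follows.

Now let $u=u_f$, and let $G$ be the extension of $(0,g)$ given by Lemma 4.3. Since $G_1$ has zero trace, $\int dG_1\wedge du=0$. So by (4.1), Lemma 3.1(c) and Lemma 5.1,
$$|\mathcal B_A(f,g)|=\Big|\int_VdG\wedge dw\Big|\lesssim\|\mathcal A(DG)\|_p\|\mathcal C(\delta\nabla u)\|_q\lesssim\|g'\|_p\|Nu\|_q.$$
Apply (6.1), and then Corollary 3.5(b). ∎

## 7. Complex coefficients in bounded domains

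**Theorem 7.1.** *Let $1<p\le q_1'$. There is an $\epsilon=\epsilon(\lambda,\Lambda,k,p)>0$ such that, if $\|A-A_0\|_\infty<\epsilon$, then*
$$\|N(\nabla u)\|_p\lesssim\|u'\|_p$$
*for every finite-energy solution $u$ with trace in $W^{1,p}(\partial V)$.*

*Proof.* Let $f,g$ be Lipschitz data and $q=p'$. Let $v$ be the finite-energy solution for $A_0^T$ with trace $g$. By the remark after (3.5),
$$\mathcal B_A(f,g)=\mathcal B_{A_0}(f,g)+\int_V(A-A_0)\nabla u_f\cdot\nabla v.$$
Theorem 6.1 and Lemma 5.2 give
$$|\mathcal B_A(f,g)|\lesssim\big(\|f\|_q+\epsilon\|Nu_f\|_q\big)\|g'\|_p.$$
By Corollary 3.5(a),
$$\|Nu_f\|_q\lesssim\|f\|_q+\epsilon\|Nu_f\|_q.$$
The left side is finite because $u_f$ is continuous on $\overline V$. So for small $\epsilon$ we may absorb the last term.

It follows that $|\mathcal B_A(f,g)|\lesssim\|f\|_q\|g'\|_p$. Corollary 3.5(b) then gives $\|N(\nabla v_g)\|_p\lesssim\|g'\|_p$. Exchanging $A$ and $A^T$ proves the theorem for Lipschitz traces. The general case follows by density and (3.4). ∎

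## 8. Boundary data in $H^1$ and interpolation

Now let $V$ be any good Lipschitz domain. Fix $p_0$ and $\epsilon$ so that Theorem 7.1 holds with $p=p_0$ in all boxes. We may take $p_0$ as close to $1$ as we wish.

**Lemma 8.1.** *Let $f$ be Lipschitz data, $Y\in\partial V$, $r\le cd$ and $p=p_0$. Then*
$$\|N_r(\nabla u_f)\|_{L^p(\Delta(Y,r))}\lesssim\|f'\|_{L^p(\Delta(Y,Cr))}+r^{-1/p'}\|\nabla u_f\|_{L^2(V\cap B(Y,Cr))}.$$

*Proof.* Consider the boxes $Q_\rho$ about $Y$ with $C_1r<\rho<2C_1r$. If $C_1$ is large, the truncated cones over $\Delta(Y,r)$ lie in the cones of $Q_\rho$.

For almost every $\rho$, the trace of $u_f$ is in $W^{1,2}(\partial Q_\rho)$. Apply Theorem 7.1 in $Q_\rho$, raise to the power $p$, and average in $\rho$. The sides and tops contribute at most
$$\frac Cr\int_{Q_{2C_1r}}|\nabla u_f|^p\lesssim r^{1-p}\|\nabla u_f\|^p_{L^2(Q_{2C_1r})}.\qquad∎$$

**Theorem 8.2.** *For Lipschitz data $f$ and $1<p\le p_0$,*
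$$\|N(\nabla u_f)\|_p\lesssim\|f'\|_p,\qquad\|Nu_f\|_{p'}\lesssim\|f\|_{p'}.$$
*For every $g\in H^1$ there is a finite-energy solution $u$ with $u'=g$ and $\|N(\nabla u)\|_1\lesssim\|g\|_{H^1}$.*

*Proof.* **The exponent $p_0$.** If $V$ is special, let $r\to\infty$ in Lemma 8.1. If $\partial V$ is compact, cover it by boundedly many sets $\Delta(Y,cd)$ and use (3.4). On the remaining parts of the cones, Lemma 3.2 gives $|\nabla u_f|\lesssim d^{-1}\|\nabla u_f\|_{L^2}$, and (3.4) applies again.

**Atoms.** Let $f'$ be an atom supported in an arc of length $r$ through $Y_0$, with $f=0$ off the arc. Then $\|\nabla u_f\|_{L^2(V)}\lesssim1$. By Hölder's inequality and the case $p_0$,
$$\int_{\Delta(Y_0,Cr)}N(\nabla u_f)\lesssim1.$$

Consider next the boundary points at distance about $R=2^jr$ from $Y_0$, where $Cr\le R\lesssim d$. By Lemma 3.3(b), the $L^2$ norm of $\nabla u_f$ outside $B(Y_0,cR)$ is $\lesssim(r/R)^\alpha$.

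Cover these points by boundedly many sets $\Delta(Y,cR)$. By Lemma 8.1 and Hölder's inequality, the integral of $N_{cR}(\nabla u_f)$ over each set is $\lesssim(r/R)^\alpha$. On the rest of each cone we have $\delta\gtrsim R$, so $|\nabla u_f|\lesssim R^{-1}(r/R)^\alpha$ by Lemma 3.2. Summing in $j$ gives $\|N(\nabla u_f)\|_1\lesssim1$.

If $g=\sum\lambda_jf_j'$ is an atomic decomposition, then $\sum\lambda_ju_{f_j}$ converges in energy to the required solution. Up to a constant, the sum is determined by its trace, so it does not depend on the decomposition.

**Interpolation.** A sublinear operator that is bounded from $H^1$ to $L^1$ and on $L^{p_0}$ is bounded on $L^p$ for $1<p<p_0$ [CW, Theorem D]. Apply this to $g\mapsto N(\nabla u)$, subtracting the mean of $g$ first if $\partial V$ is compact. This proves the first estimate, and it holds equally for $A^T$.

**The Dirichlet estimate.** Let $F$ be a compactly supported Lipschitz extension of $f$. In (3.5), replace $u_f$ by $F$ times a cutoff of $\{\delta<h\}$. This gives
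$$|\mathcal B_A(f,g)|\lesssim\int_{\delta<2h}|\nabla v_g|\big(|\nabla F|+|F|/h\big).$$
Letting $h\to0$, we obtain
$$|\mathcal B_A(f,g)|\lesssim\int_{\partial V}|f|\,N(\nabla v_g)\lesssim\|f\|_{p'}\|g'\|_p.$$
Apply Corollary 3.5(a). ∎

## 9. Existence and uniqueness

We now finish the proof of Theorem 1.2. Choose $p_0$ and $\epsilon$ so that Theorem 8.2 holds for both $A$ and $\tilde A$, in all good Lipschitz domains with constant at most a large $k'=k'(k)$. Require also that $1/p_0'<\alpha$, where $\alpha$ is the exponent of Lemma 3.3 for both matrices.

### 9.1. Existence

For $(D)_{p'}$, approximate $f$ in $L^{p'}$ by Lipschitz data $f_n$. By Theorem 8.2 and (3.1), $u_{f_n}$ converges locally uniformly to a solution $u$, and $\|N(u-u_{f_n})\|_{p'}\to0$. Each $u_{f_n}$ is continuous on $\overline V$, so $u\to f$ nontangentially almost everywhere.

For $(R)_1$, the solution is given by Theorem 8.2. For $(R)_p$ with $p>1$, choose Lipschitz data with $f_n'\to g$ in $L^p$. After constants are subtracted, $u_{f_n}$ converges in $W^{1,2}_{loc}(\overline V)$, by Theorem 8.2 and (3.1). The limit $u$ has $u'=g$ and obeys the required bound.

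In both cases $u$ has a nontangential limit wherever $N(\nabla u)$ is finite, and this limit agrees almost everywhere with the trace. If $V$ is exterior, then $u$ has finite energy by (3.4). It therefore has a limit at infinity, by Lemma 3.3(c).

For $(N)_p$ with $1\le p\le p_0$, let $U$ solve $(R)_p$ for $\tilde A$ with data $g$, and put $u=-\tilde U$. Then $\tilde u=U$, so $u$ has Neumann data $g$ by (3.3). Also $|\nabla u|\approx|\nabla U|$.

### 9.2. Uniqueness for the regularity and Neumann problems

Let $u$ be a solution with $N(\nabla u)\in L^p$, where $1\le p\le p_0$. By (3.1), $u\in W^{1,2}_{loc}(\overline V)$. If $V$ is exterior and $u$ is bounded near infinity, Caccioppoli's inequality shows that $\nabla u$ is square integrable near infinity. So $u$ has finite energy whenever $\partial V$ is compact.

Suppose $u$ has zero trace. If $\partial V$ is compact, then $u=0$. If $V$ is special, Lemma 3.3(a) and (3.1) give
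$$\|\nabla u\|_{L^2(V\cap B(Y,r))}\lesssim(r/R)^\alpha R^{1/p'}\|N(\nabla u)\|_p.$$
The right side tends to $0$ as $R\to\infty$, so again $u=0$.

Suppose instead that $u$ has zero Neumann data. Then $\tilde u$ has constant trace, by (3.3). The argument just given shows that $\tilde u$ is constant, and hence so is $u$.

### 9.3. Uniqueness for the Dirichlet problem

Let $q=p'$. Suppose that $Nu\in L^q$ and that $u\to0$ nontangentially almost everywhere. By dominated convergence,
$$\|N(u\mathbf 1_{\delta<h})\|_q\to0\quad\text{as }h\to0.\tag{9.1}$$
Let $U$ be a good Lipschitz domain with constant at most $k'$, with compact boundary and with $\overline U\subset V$. Then $u$ is Lipschitz on $\partial U$ and has finite energy in $U$. (If $V$ is exterior, $u$ is bounded near infinity by (3.1).) So Theorem 8.2 and (3.1) give, for $X\in U$,
$$|u(X)|\lesssim\min\big(\operatorname{dist}(X,\partial U),\operatorname{diam}\partial U\big)^{-1/q}\|u\|_{L^q(\partial U)}.$$
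It suffices to exhaust $V$ by such domains with $\|u\|_{L^q(\partial U)}\to0$.

If $\partial V$ is compact, take $U=\{\delta>h\}$ for small $h$. In each chart this is the region above a supremum of translates of $\phi$. Its Lipschitz constant is therefore controlled by $k$, and (9.1) applies.

If $V$ is special, take $U=\psi((-R,R)\times(h,R))$. The bottom is handled by (9.1). The sides and top lie in $\gamma(\psi(R))\cup\gamma(\psi(-R))$, so they contribute at most
$$CR\,\big(Nu(\psi(R))^q+Nu(\psi(-R))^q\big)$$
to $\|u\|^q_{L^q(\partial U)}$. Since $Nu\in L^q$, this tends to $0$ along a sequence $R\to\infty$.

Hence $u=0$, and Theorem 1.2 is proved. ∎
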